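\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{procedure}{Procedure}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Wisdom of the Crowd under Aggregate Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A principal wants to pool the information of a large population without knowing how it is generated. Known exact solutions based on simple higher-order questions require that agents' errors cancel given the state, or that their shared information have a special form. We study exchangeable populations with common noise of unknown form. We propose a one-shot procedure that asks each agent for her belief, and for the probability that the average belief lies in a randomly assigned set. For generic information structures, it recovers the posterior of an observer who knows the structure and sees every signal. Its main assumption, a rank condition, is necessary and sufficient for belief hierarchies to aggregate information about every event. Varying the question across agents is essential: any fixed finite list of forecasting questions, of any order, is in the worst case no better than guessing. Under a smoothness condition, we also give a finite-population error bound that tolerates misreporting, does not depend on the dimension of the common noise, and is optimal up to logarithmic factors.
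\end{abstract}

\maketitle

\section{Introduction}

The usual case for consulting a crowd is that individual errors cancel. But people who read the same newspapers, or rely on the same flawed study, make the same errors, and these survive averaging. The distribution of opinion is then random even given the truth: there is \emph{aggregate uncertainty}. Such a crowd may still know far more than any of its members. Can an outsider extract what it knows, without understanding where its information comes from?

Consider a principal who surveys a large population about an unknown state. The agents are Bayesian and understand their environment, and the principal does not. She would like to compute the \emph{pooled posterior}, the belief of someone who knows the information structure and observes all signals. First-order beliefs are not enough for this \citep{psm,abs20}. \citet{cmp}, henceforth CMP, show that one further question can be. Their Population-Mean-Based Aggregation (PMBA) asks agents what they expect the average belief to be, and it identifies the state for any finite number of states.

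The first assumption of CMP is that there is no aggregate uncertainty. They point out that it is inappropriate when, for instance, everyone follows a few noisy news sources. Their argument depends on it. PMBA estimates the map from states to average beliefs, and with common noise no such map exists. The principal cannot fix this by adding the common noise to the state. She does not know what the noise is, or how many values it takes, so she cannot ask about it.

We show that the assumption can be dropped, with no increase in the number of questions per agent. Our procedure, \emph{Forecast-Regression Aggregation} (FRA), respects the constraints that give this literature its practical interest. There is one round, with no feedback. No one is asked for a prior, or for what she would believe in a hypothetical situation.\footnote{These constraints matter. Under Assumption~\ref{a:sep} below, a principal could simply announce the average belief and survey the agents again, or ask them to condition on each of its possible values.} The only higher-order question is an unconditional forecast of something that the survey itself reveals.

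\subsection{Summary of Model and Results}
Signals are exchangeable. Equivalently, they are i.i.d.\ given a latent \emph{world}, which may be correlated with the state in any way. There may be a continuum of worlds, and the principal knows nothing about them. We have four results.
\begin{enumerate}
\item \textbf{Two questions suffice.} FRA recovers the pooled posterior almost surely under counterparts of the remaining assumptions of CMP (Theorem~\ref{t:main}). These hold generically (Proposition~\ref{p:generic}).
\item \textbf{When aggregation is possible.} Complete belief hierarchies determine the pooled posterior of every event if and only if the signals satisfy a rank condition. Whenever they do, one prior-free scheme that asks each agent for a single number approximates it arbitrarily well (Theorem~\ref{t:iff}).
\item \textbf{No fixed questionnaire works.} Suppose that everyone answers the same $q$ forecasting questions, of any order. With $K$ worlds, the worst-case mean squared error is at least $\frac14(1-\frac{q+2}{K})$, even among structures on which FRA is exact (Theorem~\ref{t:fixed}). Always answering $\frac12$ guarantees $\frac14$.
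\item \textbf{Finite populations and misspecification.} Suppose the pooled posterior is the average of an unknown Lipschitz function of beliefs. If $n$ agents predict the distribution of beliefs, with errors of size at most $\delta$, the optimal mean squared error is of order $1/n+\delta$, up to logarithms (Theorem~\ref{t:finite}). This needs no rank condition.
\end{enumerate}

The idea is to use the average belief as a name for the latent world. The pooled posterior is then an unknown function $g$ of the average belief. By iterated expectations, each agent's belief equals her expectation of $g(\text{average belief})$. So $g$ can be found by regressing agents' beliefs on their forecasts, which reverses the regression of CMP. The regressor is a whole distribution, but least squares needs only second moments, and each second moment can be collected from a different part of the population.

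\section{Forecast-Regression Aggregation}\label{s:fra}

\subsection{General Model and Notation}
The agents are $i=1,2,\ldots$, and the state $\omega$ lies in a finite set $\Omega$ with at least two elements. A world $\theta\in\Theta$ is drawn from a prior $\pi$. Given $\theta$, the signals $s_i\in S$ are i.i.d.\ with law $P_\theta$, and the state is drawn independently of them from $f(\theta)\in\Delta(\Omega)$. The spaces $\Theta$ and $S$ are standard Borel, and $P^S$ is the marginal law of a signal. We call $(\pi,(P_\theta))$ the \emph{signal technology}. Together with $f$, it forms the \emph{information structure}.

By de Finetti's theorem, every prior that is symmetric in the agents has this form, with distinct worlds having distinct laws $P_\theta$. We adopt this normalization. The signals then jointly reveal $\theta$, so the pooled posterior is $f(\theta)$. Differences in expertise or in sources are allowed, since an agent's characteristics can be part of her signal. The conditionally i.i.d.\ model of CMP is the case $\theta=\omega$.

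An agent's belief and the population average belief are
\[
\mu(s)=\E[f(\theta)\mid s],\qquad \bar\mu(\theta)=\int\mu(s)\,P_\theta(ds).
\]
We write $\mu_i=\mu(s_i)$. When $\Omega=\{0,1\}$, we identify a belief with the probability of state~$1$.

\subsection{FRA Procedure}
We make three assumptions. When $\theta=\omega$, they reduce to Assumptions 1(1), 3 and 2 of CMP, in that order.

\begin{assumption}[Imperfect information]\label{a:overlap}
The law of $(\theta,s)$ has a density $\ell(\theta,s)$ with respect to $\pi\otimes P^S$ that is almost everywhere positive and square integrable.
\end{assumption}

Thus no signal rules out a world. Square integrability is automatic if $\Theta$ or $S$ is finite.

\begin{assumption}[Rank]\label{a:rank}
If $r:\Theta\to\R$ is bounded and measurable and $\E[r(\theta)\mid s]=0$ almost surely, then $r=0$ almost surely.
\end{assumption}

Statisticians call this bounded completeness. With finitely many worlds, it says that the laws $P_\theta$ are linearly independent, so it requires at least as many signals as worlds. It places no lower bound on how informative signals are.

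\begin{assumption}[Separation]\label{a:sep}
The pooled posterior $f(\theta)$ is almost surely equal to a measurable function of $\bar\mu(\theta)$.
\end{assumption}

This holds whenever distinct worlds have distinct average beliefs. The principal does not know the function.

To describe the procedure, let $\mathcal C_k$ be the partition of $\Delta(\Omega)$ by half-open dyadic cubes of side $2^{-k}$. Let $\mathcal A$ be the countable family of sets $C\cup C'$, where $C,C'\in\mathcal C_k$ for some $k$ and possibly $C=C'$.

\begin{procedure}[Forecast-Regression Aggregation]\label{proc:fra}\leavevmode
\begin{enumerate}
\item Ask each agent for her belief $\mu_i$. Let $\hat\mu$ be the limiting average of the answers.
\item At the same time, assign each agent a set $A_i\in\mathcal A$ by an independent draw from a fixed distribution with full support. Ask for her probability $a_i$ that the average belief lies in $A_i$.
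\item Let $\rho(A)$, $v(A)$ and $w(A)$ be the limiting averages of $a_i$, $a_i\mu_i$ and $a_i^2$ among the agents assigned $A$. For distinct $C,C'\in\mathcal C_k$, put
\[
G(C,C)=w(C),\qquad G(C,C')=\tfrac12\big(w(C\cup C')-w(C)-w(C')\big).
\]
\item For each $k$, let $g_k:\mathcal C_k\to\Delta(\Omega)$ be the minimizer (of least norm, if there are several) of
\begin{equation}\label{e:ls}
\sum_{C,C'\in\mathcal C_k}G(C,C')\,g(C)\cdot g(C')-2\sum_{C\in\mathcal C_k}g(C)\cdot v(C).
\end{equation}
\item Let $C_j$ be the cell of $\mathcal C_j$ that contains $\hat\mu$. Output
\begin{equation}\label{e:out}
\hat f=\lim_{j\to\infty}\lim_{k\to\infty}\frac{1}{\rho(C_j)}\sum_{C\in\mathcal C_k,\ C\subseteq C_j}\rho(C)\,g_k(C).
\end{equation}
\end{enumerate}
\end{procedure}

Step 4 is a constrained least-squares regression of an agent's belief on her probabilities of all the cells. Step 3 makes it feasible although each agent reports only one probability.\footnote{With two states, questions about single intervals suffice. If $x,y,z$ are an agent's probabilities of $C$, of the gap between $C$ and $C'$, and of $C'$, then $2xz=(x+y+z)^2-(x+y)^2-(y+z)^2+y^2$.} Step 5 reads off the fitted function near the realized average.

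\begin{theorem}\label{t:main}
Under Assumptions \ref{a:overlap}--\ref{a:sep}, almost surely the limits in \eqref{e:out} exist and FRA outputs the pooled posterior $f(\theta)$.
\end{theorem}

In particular, if the pooled signals reveal the state, so does FRA. The proof is in Appendix~\ref{app:fra}. Its delicate point is that the regression is run on a population drawn in the realized world, and is then evaluated at that same world, which may have probability zero.

The assumptions are generic. To state this for a continuum of worlds, let $\Theta=S=[0,1]$ and normalize $\pi$ and $P^S$ to be uniform. An information structure is then a pair $(f,\ell)$, where $\ell\ge0$ integrates to one in each variable. Let $\mathcal X$ be the set of such pairs with $\ell$ square integrable. It is a complete metric space under the $L^2$ distance.

\begin{proposition}\label{p:generic}\leavevmode
\begin{enumerate}
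\item If $\Theta$ is finite and the technology satisfies Assumptions \ref{a:overlap} and \ref{a:rank}, then $\bar\mu$ is one-to-one for Lebesgue-almost every $f$. If $|\Theta|\le|S|<\infty$, Lebesgue-almost every information structure satisfies Assumptions \ref{a:overlap}--\ref{a:sep}.
\item Assumptions \ref{a:overlap}--\ref{a:sep} hold on a dense $G_\delta$ subset of $\mathcal X$.
\end{enumerate}
\end{proposition}

\begin{example}[News sources]
Finitely many outlets each publish one of finitely many reports, and $\theta$ is the list of reports. Each agent perceives each report through an independent noisy channel whose matrix is positive and invertible. The matrix $(P_\theta(s))$ is a Kronecker product of these matrices, so it too is positive and invertible. FRA therefore succeeds for almost every joint distribution of the state and the reports, however strongly the outlets' errors are correlated.
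\end{example}

\begin{example}[Gaussian common noise]
Let $\omega\in\{0,1\}$, $\theta=\omega+\eta$ and $s_i=\theta+\varepsilon_i$, with independent nondegenerate normal errors. Then $\mu$ and $\bar\mu$ are strictly increasing, which gives Assumption~\ref{a:sep}. Assumption~\ref{a:rank} holds because the normal characteristic function has no zeros. For Assumption~\ref{a:overlap}, $\iint\ell^2$ is proportional to the integral of a ratio of two normal mixtures with the same means and weights. The numerator has the smaller variance, so the integral is finite.
\end{example}

\section{The Limits of Aggregation}\label{s:limits}
We now ask whether other questions could do with weaker assumptions, and whether a shorter list of questions could do as well. In this section and the next, $\Omega=\{0,1\}$.

\subsection{The Rank Condition Is Necessary and Sufficient}
Fix a technology. Each measurable $f:\Theta\to[0,1]$ describes an event that the principal might ask about. The next procedure dispenses with Assumptions \ref{a:overlap} and \ref{a:sep}, at the price of higher orders of belief. Write $[x]_0^1$ for the point of $[0,1]$ nearest to $x$.

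\begin{procedure}[Iterated correction of depth $k\ge4$]\label{proc:iter}\leavevmode
\begin{enumerate}
\item Split the agents into infinite groups $0,\ldots,k-1$, and let $\epsilon=k^{-1/2}$.
\item Ask group $0$ for their beliefs. Call the average $\hat\mu$, and set $g_1=\hat\mu$.
\item For $t=1,\ldots,k-1$, ask group $t$ for their expectation of $g_t$. Call the average $y_t$, and set $g_{t+1}=[(1-\epsilon)g_t+\hat\mu-y_t]_0^1$.
\item Output $g_k$.
\end{enumerate}
\end{procedure}

Each $g_t$ is a known function of the answers of earlier groups, so all questions can be asked simultaneously. For a larger $\Omega$, the procedure can be run once for each state.

\begin{theorem}\label{t:iff}
For any signal technology, the following are equivalent.
\begin{enumerate}
\item[(a)] Assumption \ref{a:rank} holds.
\item[(b)] For every $f$, the output of Procedure~\ref{proc:iter} converges to $f(\theta)$ in mean square as $k\to\infty$.
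\item[(c)] For every $f$, the pooled posterior is almost surely a function of the agents' complete hierarchies of beliefs about $\omega$, in the sense of \citet{mz}.
\end{enumerate}
\end{theorem}

The function in (c) may depend on the information structure. So if a principal who knows the structure and sees every hierarchy can aggregate for all events, then so can an ignorant principal who collects one number per agent.

\begin{proof}
\emph{(a) implies (b).} On $L^2(\pi)$, define $Tg(\theta)=\int\E[g\mid s]\,P_\theta(ds)$. Since $\ip{g'}{Tg}=\E\big[\E[g'\mid s]\,\E[g\mid s]\big]$, the operator $T$ is self-adjoint with spectrum in $[0,1]$. By the law of large numbers, $\hat\mu=Tf$ and $y_t=Tg_t$. Hence $g_k=\Phi^k(0)$, where
\[
\Phi(g)=[(1-\epsilon)g+T(f-g)]_0^1 .
\]
As $\epsilon\le\frac12$, the operator $(1-\epsilon)I-T$ has norm at most $1-\epsilon$. So $\Phi$ is a contraction, and its fixed point $g^\epsilon$ satisfies $\|g_k-g^\epsilon\|\le(1-\epsilon)^k\le e^{-\sqrt k}$.

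It remains to show that $r_\epsilon=f-g^\epsilon\to0$ as $\epsilon\to0$. Truncation is the projection onto the convex set of $[0,1]$-valued functions, which contains $f$. The fixed-point equation therefore gives $\ip{Tr_\epsilon-\epsilon g^\epsilon}{r_\epsilon}\le0$, so that
\begin{equation}\label{e:vi}
0\le\ip{r_\epsilon}{Tr_\epsilon}\le\epsilon\ip{g^\epsilon}{r_\epsilon}\le\epsilon .
\end{equation}
Any weak limit point $r$ of $r_\epsilon$ satisfies $|r|\le1$ and, by weak lower semicontinuity, $\E[\E[r\mid s]^2]=\ip{r}{Tr}=0$. By (a), $r=0$. Thus $r_\epsilon\to0$ weakly. By \eqref{e:vi}, $\ip{g^\epsilon}{r_\epsilon}\ge0$, and so $\|r_\epsilon\|^2\le\ip{f}{r_\epsilon}\to0$.

\emph{(b) implies (c).} By induction on $t$, each answer in Procedure~\ref{proc:iter} is a function of the respondent's hierarchy. A mean-square limit of functions of the hierarchies is almost surely such a function.

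\emph{(c) implies (a).} Suppose that $r$ violates Assumption~\ref{a:rank}. Scale it so that $|r|\le\frac12$, and let $f=\frac12+r$. Since $\E r=0$ and $r\ne0$, $f$ is not constant. Every first-order belief is $\frac12$. If all beliefs up to some order are almost surely constant, each belief of the next order is the product of the uniform law on $\Omega$ and a fixed point mass, so it is constant too. Thus all hierarchies are constant, contradicting (c).
\end{proof}

No bound on the order is possible in Theorem~\ref{t:iff}, and Assumption~\ref{a:sep} cannot be deleted from Theorem~\ref{t:main}. A variant of the example of \citet{rubinstein} shows both.

\begin{example}
Let the worlds $1,\ldots,K$ be equally likely, with $K$ even, and let $\omega$ be the parity of $\theta$. With probability $\frac12$ a signal is uniform on $\{0,\ldots,K\}$, and otherwise it is uniform on $\{\theta-1,\theta\}$. Assumption~\ref{a:overlap} holds. So does Assumption~\ref{a:rank}: if $\sum_\theta r(\theta)P_\theta=0$, total mass gives $\sum_\theta r(\theta)=0$, and the signals $0,1,\ldots$ then give $r(1)=0$, $r(2)=0$, and so on.

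For $1\le s\le K-1$, the posterior mixes the prior with the uniform law on $\{s,s+1\}$, with weights that do not depend on $s$. We claim that the signals in $[k,K-k]$ induce the same beliefs up to order $k$. For $k=1$ these beliefs are $\frac12$. If the claim holds for $k$, the worlds in $[k+1,K-k]$ generate the same distribution of beliefs up to order $k$. For $s\in[k+1,K-k-1]$, the worlds $s$ and $s+1$ lie in that range and have opposite parities, which gives the claim for $k+1$. Hence any estimate based on beliefs up to order $k$ has mean squared error at least $\frac14(1-2k/K)$.
\end{example}

\subsection{No Fixed Questionnaire Suffices}
FRA puts two questions to each agent but uses infinitely many overall. We show that this cannot be avoided.

A \emph{questionnaire of length $q$} is a list of bounded measurable functions $\gamma_1,\ldots,\gamma_q$, fixed in advance. Every agent reports her belief $a_i^0=\mu_i$ and, for $t=1,\ldots,q$, the forecast
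\[
a_i^t=\E[\gamma_t(\nu^{t-1})\mid s_i],
\]
where $\nu^{t-1}$ is the population distribution of $(a^0,\ldots,a^{t-1})$. The principal's estimate is any function, possibly randomized, of all the answers. PMBA, the Surprisingly Popular rule of \citet{psm}, and the pivoting rule of \citet{palleysoll} use questionnaires of length one. The definition also covers histograms with finitely many bins, and iterated average expectations of any finite order.

\begin{theorem}\label{t:fixed}
Fix a questionnaire of length $q$, an estimate $\hat f$, and $K\ge q+3$. Over the information structures with $K$ worlds that satisfy Assumptions \ref{a:overlap}--\ref{a:sep},
\[
\sup\ \E\big[(\hat f-f(\theta))^2\big]\ \ge\ \frac14\Big(1-\frac{q+2}{K}\Big).
\]
By contrast, one questionnaire of length $K-1$ recovers $f(\theta)$ almost surely on all of these structures.
\end{theorem}

\begin{proof}
For the second statement, ask for the first $K-1$ moments of $\bar\mu$. By Assumption~\ref{a:sep}, $f=p(\bar\mu)$ for a polynomial $p$ of degree at most $K-1$. The principal can therefore find such a polynomial $p'$ with $\mu_i=\E[p'(\bar\mu)\mid s_i]$ for every $i$. The answers are almost surely dense in the support of their law, so this equation holds for $P_\theta$-almost every signal. Assumptions \ref{a:overlap} and \ref{a:rank} give $p'(\bar\mu)=f$.

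For the lower bound, let the worlds $1,\ldots,K$ be equally likely, and write $\ip{u}{v}=K^{-1}\sum_\theta u(\theta)v(\theta)$. We construct two structures that produce the same answers.

\textbf{Step 1: A family of structures.} Take a basis $u_0,\ldots,u_{K-2}$ of $\one^\perp$ and a vector $x\in\one^\perp$, all with sup norm at most $\frac12$. Let $f=\frac12+x$. A signal is a pair $(j,\sigma)$ with $0\le j\le K-2$ and $\sigma=\pm1$, and it has probability $(1+\sigma u_j(\theta))/(2(K-1))$. For every $g\in\R^K$,
\begin{equation}\label{e:post}
\E[g(\theta)\mid j,\sigma]=\ip{g}{\one}+\sigma\ip{g}{u_j}.
\end{equation}
Assumptions \ref{a:overlap} and \ref{a:rank} hold.

Let $g_t(\theta)$ be the value of $\gamma_t(\nu^{t-1})$ in world $\theta$. Call the structure \emph{$t$-triangular} if $u_j\perp x$ for all $j\ge1$, and $u_j\perp g_r$ whenever $1\le r\le t$ and $j>r$. In that case, by \eqref{e:post}, all signals with $j>t$ give the answers $\frac12,\ip{g_1}{\one},\ldots,\ip{g_t}{\one}$. Hence the distribution $\nu^t$ in each world, and with it $g_{t+1}$, can be computed from
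\begin{equation}\label{e:data}
c=\ip{x}{u_0},\qquad u_0,\ldots,u_t,\qquad g_1,\ldots,g_t
\end{equation}
alone.

\textbf{Step 2: Responding to the questions one at a time.} Fix $\eta\in(0,\frac12)$. Write
\[
V_t=\operatorname{span}(\one,u_0,\ldots,u_t),\qquad G_t=\operatorname{span}(\one,g_1,\ldots,g_t).
\]
We choose $u_t$, $g_t$ and provisional vectors $x_t$ recursively, so that
\begin{enumerate}
\item[(i)] $\dim V_t=t+2$, $G_t\subseteq V_t$, $x_t\in V_t\setminus G_t$ and $\|x_t\|_\infty<\eta$;
\item[(ii)] $x_t\perp\one$, $\ip{x_t}{u_0}=c$, and for $1\le j\le t$, $u_j\perp x_t$ and $u_j\perp G_{j-1}$.
\end{enumerate}
Start with any $u_0\perp\one$ with distinct coordinates and $\|u_0\|_\infty\le\frac12$. Let $x_0$ be a small positive multiple of $u_0$, and let $c=\ip{x_0}{u_0}>0$.

Property (i) has the following consequence.
\begin{quote}
$(*)$ For any $v,w\in V_t^\perp$, some $u\in v+V_t$ is orthogonal to $G_t$ and to $x_t+w$.
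\end{quote}
Indeed, as $x_t\notin G_t$, there is $y\in V_t$ with $y\perp G_t$ and $\ip{y}{x_t}=1$. Take $u=v-\ip{v}{w}y$.

Given stage $t<q$, compute $g_{t+1}$ from \eqref{e:data}. There are two cases.
\begin{itemize}
\item If $g_{t+1}\notin V_t$, let $v$ be its component orthogonal to $V_t$, and let $x_{t+1}=x_t$. Then $G_{t+1}\cap V_t=G_t$, so $x_{t+1}\notin G_{t+1}$.
\item If $g_{t+1}\in V_t$, take a small nonzero $v\in V_t^\perp$, and let $x_{t+1}=x_t+v$. Then $G_{t+1}\subseteq V_t$, so again $x_{t+1}\notin G_{t+1}$.
\end{itemize}
Let $u_{t+1}$ be given by $(*)$ with $w=x_{t+1}-x_t$, rescaled to have sup norm $\frac12$. Then $V_{t+1}=V_t\oplus\R v$ contains $g_{t+1}$ and $x_{t+1}$, so (i) persists. So does (ii), because $x_{t+1}-x_t\perp V_t$.

\textbf{Step 3: Two completions.} The polytope $\{w\in V_q^\perp:\|w\|_\infty\le\frac12-\eta\}$ has dimension $K-q-2$. A vertex $w$ therefore has at least $K-q-2$ coordinates of absolute value $\frac12-\eta$. For each of $x=x_q+w$ and $x=x_q-w$, apply $(*)$ to a basis of $V_q^\perp$ and rescale. This gives vectors $u_{q+1},\ldots,u_{K-2}$ that complete the basis of $\one^\perp$ and are orthogonal to $G_q$ and to $x$.

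Both structures are $0$-triangular with $\ip{x}{u_0}=c$. By induction on $t\le q$, both have the constructed $g_t$ as the subject of question $t$ and are $t$-triangular. Their answers therefore have the same distribution in every world. In both, $\bar\mu(\theta)=\frac12+c\,u_0(\theta)/(K-1)$ is one-to-one, so Assumption~\ref{a:sep} holds. Their pooled posteriors differ by $2w$. Hence in one of them the mean squared error is at least
\[
\ip{w}{w}\ge\Big(\frac12-\eta\Big)^2\Big(1-\frac{q+2}{K}\Big).
\]
Now let $\eta\to0$.
\end{proof}

\section{Finite Populations and Misspecification}\label{s:finite}
Theorem~\ref{t:main} is an identification result and gives no rate. With many worlds, the regressors are nearly collinear, so bounds based on the smallest eigenvalue of the design, like those of CMP, become uninformative. This section gives bounds that involve no eigenvalue.

We use forecasts of population shares. Let $\nu_\theta$ be the distribution of beliefs in world $\theta$, and let $\alpha_s=\E[\nu_\theta\mid s]$ be the distribution predicted by an agent with signal $s$. Write $\nu(h)=\int h\,d\nu$. For $B\ge1$, let $\mathcal H_B$ be the set of $B$-Lipschitz functions $h:[0,1]\to[-B,B]$. The next assumption replaces Assumptions \ref{a:overlap}--\ref{a:sep}.

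\begin{assumption}\label{a:lip}
We have $\Lambda^{-1}\le\ell\le\Lambda$, and there is $h^*\in\mathcal H_B$ with $f(\theta)=\nu_\theta(h^*)$ almost surely.
\end{assumption}

The second part says that averaging beliefs would be correct after a suitable transformation. It holds for some $B$ whenever there are finitely many worlds and their belief distributions are linearly independent. It also allows a continuum of worlds. The principal knows $B$ but not $h^*$.

Reports may be wrong. Agent $i$ gives a belief $\tilde\mu_i$ with $|\tilde\mu_i-\mu_i|\le\delta$, and a distribution $\tilde\alpha_i$ on $[0,1]$ within $1$-Wasserstein distance $\delta\le1$ of $\alpha_{s_i}$. The errors are otherwise arbitrary. They may be systematic, correlated with beliefs, or the result of using histogram bins of width $\delta$.

\begin{procedure}[FRA with predicted shares]\label{proc:finite}\leavevmode
\begin{enumerate}
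\item Elicit $\tilde\mu_i$ and $\tilde\alpha_i$ from $n$ agents.
\item Choose $\hat h\in\mathcal H_B$ to minimize $\sum_{i=1}^n(\tilde\mu_i-\tilde\alpha_i(h))^2$.
\item Output $\hat f=\frac1n\sum_{i=1}^n\hat h(\tilde\mu_i)$.
\end{enumerate}
\end{procedure}

Below, $\lesssim$ and $\gtrsim$ hide absolute constants.

\begin{theorem}\label{t:finite}
Let $n\ge2$, and consider the information structures that satisfy Assumption~\ref{a:lip}.
\begin{enumerate}
\item[(a)] On each of them, Procedure~\ref{proc:finite} satisfies
\[
\E\big[(\hat f-f(\theta))^2\big]\lesssim B^2\Big(\frac{\Lambda^2\log n}{n}+\sqrt\Lambda\,\delta\Big)\log n .
\]
\item[(b)] If $B\ge30$, $\Lambda\ge3$ and $\delta\le1/32$, every estimate based on these reports has worst-case mean squared error $\gtrsim1/n+\delta$.
\item[(c)] With exact reports, there is a procedure that asks each agent only for her belief and for the expected share of beliefs in one interval, and has mean squared error $\lesssim B^2\sqrt\Lambda\,n^{-1/6}\log n$.
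\end{enumerate}
\end{theorem}

The term $1/n$ in (b) applies even to a principal who knows the information structure. So for fixed $B$ and $\Lambda$ and exact reports, ignorance costs at most logarithmic factors in the worst-case rate. We do not know the optimal exponent in (c).

The regression cannot estimate $h^*$ well, and it does not need to. An error in $h^*$ matters only if its population average varies from zero. But each agent is herself a draw from the population, so any such variation shows up in agents' forecasts. The next lemma makes this precise for all coefficient vectors at once, which is needed because the fitted coefficients depend on the world.

\begin{lemma}\label{l:extra}
Let $\phi:[0,1]\to\R^p$ be bounded and measurable. Put $m(\theta)=\nu_\theta(\phi)$, $z(s)=\alpha_s(\phi)$, $\Sigma=\E[zz^\top]$ and $\kappa=\sum_j\E[\phi_j(\mu)^2]^{1/2}$. Then
\begin{equation}\label{e:self}
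\E[mm^\top]=\E[\phi(\mu)z^\top].
\end{equation}
For each $\epsilon>0$ there is $W:\Theta\to[0,\infty)$ with $\E W\le\kappa\epsilon/2$ such that, for all $\theta$ and all $b\in\R^p$,
\[
(b\cdot m(\theta))^2\le W(\theta)\big(\|b\|^2+\epsilon^{-2}\,b^\top\Sigma b\big).
\]
\end{lemma}

\begin{proof}
We have $m=\E[\phi(\mu)\mid\theta]$ and $z=\E[m\mid s]$, so both sides of \eqref{e:self} equal $\E[\phi(\mu)m^\top]$. Let $R=(I+\epsilon^{-2}\Sigma)^{-1}$ and $W=m^\top Rm$. The displayed inequality is Cauchy--Schwarz. The eigenvalues of $R\Sigma R$ have the form $x/(1+x/\epsilon^2)^2\le\epsilon^2/4$. By \eqref{e:self},
\[
\E W=\sum_j\E\big[\phi_j(\mu)(Rz)_j\big]\le\sum_j\E[\phi_j(\mu)^2]^{1/2}(R\Sigma R)_{jj}^{1/2}\le\kappa\epsilon/2.\qedhere
\]
\end{proof}

Appendix~\ref{app:finite} completes the proof of Theorem~\ref{t:finite}.

\section{Extensions}

\subsection{Public Signals and Heterogeneous Priors}
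A signal that everyone observes exactly violates Assumption~\ref{a:overlap}, but it does no harm. Theorem~\ref{t:main} applies if the assumptions hold conditional on that signal, and the principal need not see it.

Agents may also have different priors over worlds, or update incorrectly. Suppose that signal $s$ leads to a belief $\tilde\ell(\theta,s)\pi(d\theta)$, where $\tilde\ell$ is any positive square-integrable density. Suppose that agents still agree on $f$ and on the true average belief in each world. If Assumption~\ref{a:overlap} holds, and Assumptions \ref{a:rank} and \ref{a:sep} hold for these subjective beliefs, then FRA outputs $f(\theta)$. The proof is that of Appendix~\ref{app:fra}, with $\tilde\ell_t$ in place of $\ell_t$ for the integration variable $t$.

\subsection{Incentives}
Truthful reporting can be supported without observing the state, by the method of \citet{prelec04} and CMP. In Procedure~\ref{proc:fra}, pay agent $i$ a constant minus
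\[
\big(a_i-\one\{\hat\mu\in A_i\}\big)^2+\|\mu_i-\hat f\|^2 ,
\]
evaluated at her reports. A single agent does not affect any limiting average. If the others are truthful, then $\hat f=f(\theta)$, whose expectation given $s_i$ is $\mu(s_i)$. Truthful answers are therefore her unique best response.

\section{Related Literature and Conclusions}
The closest papers identify the state from second-order beliefs when there is no aggregate uncertainty. Besides CMP and \citet{psm}, these are \citet{pm22} and \citet{libgober}, who use predicted distributions of beliefs. CMP and Libgober regress forecasts on beliefs, and we owe the regression viewpoint to them. Theorem~\ref{t:main} covers the conditionally i.i.d.\ environments of CMP's main theorem. It does not cover their weakly dependent, non-exchangeable ones.

\citet{palleysoll}, \citet{palleysatopaa} and \citet{peker} correct for shared information in models where the ideal aggregate is linear in the signals. With $\epsilon=0$ and no truncation, $g_2$ in Procedure~\ref{proc:iter} is the minimal pivoting rule of Palley and Soll. In the worst-case framework of \citet{abs18}, \citet{kong} studies higher-order expectations for refinement-ordered signals, and for signals that are independent given the state and a public signal. \citet{fmnw} obtain exact and approximate aggregation from iterated expectations when the target is a sum of independent components, and leave correlated structures for future work. \citet{samet} and \citet{golubmorris} study iterated expectations in general.

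Theorem~\ref{t:iff} is a survey counterpart of the separability condition of \citet{ostrovsky} for markets. Its necessity argument, like his, descends from an example of \citet{gp}. For finite populations, CMP use a construction of \citet{lipman} to show that no finite order of beliefs suffices. The obstacle in Theorem~\ref{t:fixed} is different: second-order beliefs determine the pooled posterior there, but no finite list of forecasts extracts it.

Several techniques come from other fields. Completeness is the usual identifying assumption for nonparametric instrumental variables \citep{np}, where its genericity has been studied by \citet{andrews}. The function $h^*$ resembles the bridge functions of \citet{mgt}. Those problems have an observed outcome and many independent draws of the latent variable, whereas our principal sees no outcome and a single world. Estimating moments from different respondents is the split questionnaire design of \citet{rg}. Procedure~\ref{proc:iter} is a regularized projected Landweber iteration \citep{eicke}, and Lemma~\ref{l:extra} adapts the interpolation inequalities of inverse problems \citep{ehn}. The proof of Theorem~\ref{t:fixed} follows the resisting-oracle method of \citet{ny}.

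To conclude, common noise does not prevent an uninformed principal from pooling a crowd's information. Generically, two questions per person are enough, provided that the second question varies across people. Our results assume that respondents understand, at least approximately, how opinions are correlated. Whether actual respondents do is a question for experiments.

\appendix

\section{Proofs from Section \ref{s:fra}}\label{app:fra}
Write $\ell_t=\ell(t,\cdot)$, and let $\ip{\cdot}{\cdot}$ be the inner product of $L^2(P^S)$. For bounded $g$ on $\Theta$ we have $\E[g\mid s]=\int g(t)\ell_t(s)\,\pi(dt)$.

\subsection{Proof of Theorem \ref{t:main}}
Let $\mathcal M_k$ be the finite $\sigma$-field on $\Theta$ generated by the events $\{\bar\mu\in C\}$, $C\in\mathcal C_k$. These increase and generate $\mathcal M=\sigma(\bar\mu)$. We regard a function on $\mathcal C_k$ as an $\mathcal M_k$-measurable function on $\Theta$. By Assumption~\ref{a:sep}, we may take $f$ to be $\mathcal M$-measurable.

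Fix a realized world $\theta$ such that $\ell_\theta$ is the density of $P_\theta$, lies in $L^2(P^S)$, and is positive almost everywhere, and such that $\pi(\bar\mu\in C_j)>0$ for every cell $C_j$ containing $\bar\mu(\theta)$. Almost every world qualifies.

\textbf{Step 1: What the principal computes.} Let $\beta_s(A)=\Pr(\bar\mu\in A\mid s)$. Since $\mathcal A$ is countable, the strong law gives, almost surely, $\hat\mu=\bar\mu(\theta)$ and, for all $A\in\mathcal A$,
\[
\rho(A)=\int\beta_s(A)\,dP_\theta,\quad v(A)=\int\beta_s(A)\mu(s)\,dP_\theta,\quad w(A)=\int\beta_s(A)^2\,dP_\theta .
\]
As $\beta_s$ is additive, $G(C,C')=\int\beta_s(C)\beta_s(C')\,dP_\theta$. So, up to a term that does not depend on $g$, the objective \eqref{e:ls} equals
\[
D(g)=\int\big\|\E[g-f\mid s]\big\|^2\,P_\theta(ds).
\]
Also $\rho(A)=\bar\rho(\bar\mu\in A)$, where $\bar\rho(dt)=\ip{\ell_\theta}{\ell_t}\,\pi(dt)$ is the population's average belief about the world. The density of $\bar\rho$ is positive and lies in $L^2(\pi)$. In particular $\rho(C_j)>0$.

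\textbf{Step 2: The fit becomes exact.} Let $f_k$ be the conditional expectation of $f$ given $\mathcal M_k$ under $\bar\rho$. It is feasible in Step 4 of the procedure. By Jensen's inequality and martingale convergence,
\[
D(g_k)\le D(f_k)\le\int\|f_k-f\|^2\,d\bar\rho\longrightarrow0 .
\]

\textbf{Step 3: The inner limit.} The sequence $g_k$ is bounded in $L^2(\pi)$. Let $g$ be the weak limit of a subsequence. It takes values in $\Delta(\Omega)$. For almost every $s$ we have $\ell(\cdot,s)\in L^2(\pi)$, so $\E[g_k\mid s]\to\E[g\mid s]$ along the subsequence. By bounded convergence and Step 2, $D(g)=0$. Thus $\E[g-f\mid s]=0$ for $P_\theta$-almost every $s$, and hence, as $\ell_\theta>0$, for $P^S$-almost every $s$. Assumption~\ref{a:rank} gives $g=f$.

The whole sequence therefore converges weakly to $f$. Consequently the inner limit in \eqref{e:out} exists and equals
\begin{equation}\label{e:local}
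\frac{\int_{\{\bar\mu\in C_j\}}f(t)\ip{\ell_\theta}{\ell_t}\,\pi(dt)}{\int_{\{\bar\mu\in C_j\}}\ip{\ell_\theta}{\ell_t}\,\pi(dt)} .
\end{equation}

\textbf{Step 4: The outer limit.} The weights in \eqref{e:local} depend on the point $\theta$ at which we differentiate, so scalar martingale convergence does not apply directly. We use its vector form \citep{chatterji}: if $X$ is a Bochner integrable random element of a Banach space and $\mathcal M_j\uparrow\mathcal M$, then $\E[X\mid\mathcal M_j]\to\E[X\mid\mathcal M]$ in norm, almost surely.

Let $X(t)=\ell_t\in L^2(P^S)$, which is integrable under $\pi$ by Assumption~\ref{a:overlap}, and fix a state $\omega$. Put
\[
V_j=\E[X\mid\mathcal M_j],\qquad U_j=\E[f_\omega X\mid\mathcal M_j],\qquad V=\E[X\mid\mathcal M].
\]
Since $f$ is $\mathcal M$-measurable, for almost every $\theta$ we have $V_j(\theta)\to V(\theta)$ and $U_j(\theta)\to f_\omega(\theta)V(\theta)$ in norm. The function $V(\theta)$ is nonnegative and nonzero, and $\ell_\theta>0$, so $\ip{\ell_\theta}{V(\theta)}>0$. The $\omega$-coordinate of \eqref{e:local} is
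\[
\frac{\ip{\ell_\theta}{U_j(\theta)}}{\ip{\ell_\theta}{V_j(\theta)}},
\]
which converges to $f_\omega(\theta)$. \qed

\subsection{Proof of Proposition \ref{p:generic}}
(1) Take $\pi$ to have full support. For $\theta\ne\theta'$,
\[
\bar\mu(\theta)-\bar\mu(\theta')=\sum_t\pi(t)\ip{\ell_\theta-\ell_{\theta'}}{\ell_t}f(t).
\]
If all coefficients vanished, those for $t=\theta$ and $t=\theta'$ would give $\|\ell_\theta-\ell_{\theta'}\|^2=0$, contrary to Assumption~\ref{a:rank}. So this difference vanishes only on a null set of $f$. If $|\Theta|\le|S|<\infty$, almost every stochastic matrix $(P_\theta(s))$ is positive and has full row rank, which gives Assumptions \ref{a:overlap} and \ref{a:rank}.

(2) Define $Jh(\theta)=\ip{\ell_\theta}{h}$. Its adjoint is $J^*g=\E[g\mid s]$, and $\bar\mu=JJ^*f$. The operator $J$ is continuous in $\ell$ in operator norm, so $\bar\mu\in L^2$ is continuous on $\mathcal X$. For each integer $k\ge1$ and dyadic interval $I$, the following sets are therefore open:
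\begin{align*}
O_k&=\Big\{\textstyle\iint e^{-\tau\ell}<1/k\text{ for some }\tau>0\Big\},\\
O_{k,I}&=\big\{\|Jh-\one_I\|_2<1/k\text{ for some }h\in L^2\big\},\\
O_k'&=\big\{\|f-\varphi(\bar\mu)\|_2<1/k\text{ for some Lipschitz }\varphi\big\}.
\end{align*}
They are also dense. Given $(f,\ell)$, average both over a dyadic grid that is fine enough to approximate them and to have $I$ as a union of cells. Mix $\ell$ with a small weight on the constant density, making it positive. Then mix in a small weight on the uniform density on the diagonal blocks. The determinant of the block matrix is a nonzero polynomial in this weight, so we can make the matrix invertible. By part (1), a small change in the step function $f$ makes $\bar\mu$ take distinct values on distinct cells. The resulting structure lies in $O_k\cap O_{k,I}\cap O_k'$.

By Baire's theorem, the intersection of all these sets is a dense $G_\delta$. On it, $\ell>0$ almost everywhere. The range of $J$ is dense, so $J^*$ is one-to-one. Finally, $f$ is an $L^2$ limit of functions of $\bar\mu$, and so is almost surely such a function. These are Assumptions \ref{a:overlap}--\ref{a:sep}. The last also shows that $f(\theta)$ is a function of the signals, so it is indeed the pooled posterior. \qed

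\section{Proofs from Section \ref{s:finite}}\label{app:finite}

\subsection{A Finite-Dimensional Approximation}
Let $d$ be the power of two with $n/2<d\le n$. Let $\phi:[0,1]\to\R^{d+1}$ consist of the constant $1$ and the integrals $\int_0^x\chi$ of the first $d$ orthonormal Haar functions $\chi$. Define $m$, $z$, $\Sigma$ and $\kappa$ as in Lemma~\ref{l:extra}. We need three facts.

First, $\|\phi(x)\|^2\le1+x\le2$, by Bessel's inequality.

Second, $\kappa\lesssim\log n$. The coordinates $1$ and $x$ contribute at most $2$. The $2^l$ coordinates at level $l$ are tents of height $2^{-l/2-1}$ on disjoint open intervals. By Cauchy--Schwarz they contribute at most $\frac12$ in total, and there are $\log_2d$ levels.

Third, for $g\in\mathcal H_{2B}$, the piecewise linear interpolant of $g$ at the points $j/d$ is $b\cdot\phi$, where $b$ consists of $g(0)$ and the first $d$ Haar coefficients of $g'$. Hence
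\begin{equation}\label{e:approx}
\|b\|^2\le8B^2,\qquad\|g-b\cdot\phi\|_\infty\le2B/n .
\end{equation}

Now let $\hat h\in\mathcal H_B$ be any estimate, and let $\hat f=\frac1n\sum_i\hat h(\tilde\mu_i)$. Put $g=\hat h-h^*$, with $b$ as in \eqref{e:approx}. Let $F$ be the distribution function of $\nu_\theta$, and $F_n$ the empirical distribution function of $\mu_1,\ldots,\mu_n$. Then
\[
|\hat f-f(\theta)|\le B\delta+B\int_0^1|F_n-F|+|\nu_\theta(g)| .
\]
Since $\E\int_0^1(F_n-F)^2\le1/(4n)$,
\begin{equation}\label{e:reduce}
\E\big[(\hat f-f(\theta))^2\big]\lesssim B^2\delta^2+B^2/n+\E\big[(b\cdot m(\theta))^2\big].
\end{equation}
Note also that Assumption~\ref{a:lip} gives $\mu(s)=\alpha_s(h^*)$.

\subsection{Proof of Theorem \ref{t:finite}(a)}
The error never exceeds $2B$, so we may assume $n\ge32\log n$. Write $z_i=z(s_i)$.

\textbf{Step 1: Fit in the sample.} Each residual $\tilde\mu_i-\tilde\alpha_i(h^*)$ is at most $2B\delta$ in absolute value. As $\hat h$ fits at least as well, the root mean square of $\tilde\alpha_i(g)$ is at most $4B\delta$, and that of $\alpha_{s_i}(g)$ is at most $6B\delta$. By \eqref{e:approx},
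\begin{equation}\label{e:insample}
\frac1n\sum_i(b\cdot z_i)^2\lesssim B^2(\delta+1/n)^2 .
\end{equation}

\textbf{Step 2: Fit out of the sample.} Let $\lambda=32\Lambda^2(\log n)/n$. For any $u\in\R^{d+1}$, Jensen's inequality, the bound $\ell\le\Lambda$ and \eqref{e:self} give
\[
(u\cdot z_i)^2\le\Lambda\,\E[(u\cdot m)^2]\le\Lambda\sqrt2\,\|u\|\,(u^\top\Sigma u)^{1/2}\le\frac\Lambda\lambda\,u^\top(\Sigma+\lambda^2I)u .
\]
Condition on $\theta$, and let $M=\Lambda\,\E[zz^\top\mid\theta]+\lambda^2I$. Since $\ell\ge\Lambda^{-1}$, we have $M\succeq\Sigma+\lambda^2I$. The matrices
\[
Y_i=M^{-1/2}(\Lambda z_iz_i^\top+\lambda^2I)M^{-1/2}
\]
are therefore independent and positive semidefinite, with mean $I$ and norm at most $\Lambda^2/\lambda+1\le n/(16\log n)$.

The matrix Chernoff bound \citep[Theorem~1.1]{tropp} implies the following. For $n$ independent positive semidefinite $p\times p$ matrices with mean $I$ and norm at most $R$, the average has an eigenvalue below $\frac12$ with probability at most $p\,e^{-n/(8R)}$. Here this probability is at most $(d+1)/n^2\le2/n$. Outside that event, by \eqref{e:approx} and \eqref{e:insample},
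\[
b^\top\Sigma b\le b^\top Mb\le\frac{2\Lambda}{n}\sum_i(b\cdot z_i)^2+2\lambda^2\|b\|^2\lesssim B^2\epsilon^2,\qquad\text{where }\epsilon=\lambda+\sqrt\Lambda\,\delta .
\]

\textbf{Step 3: Evaluation at the realized world.} Outside the exceptional event, Lemma~\ref{l:extra} gives $(b\cdot m)^2\lesssim B^2W(\theta)$. On it, $(b\cdot m)^2\le16B^2$. Hence $\E[(b\cdot m)^2]\lesssim B^2(\epsilon\log n+1/n)$, and \eqref{e:reduce} gives the result. \qed

\subsection{Proof of Theorem \ref{t:finite}(b)}
Let $\theta=(\xi,\zeta)$ be uniform on $\{\pm1\}^2$, and let $P^S$ be uniform on $\{-1,0,1\}$. Put $v(s)=2-3s^2$. For $0<\eta\le\frac18$, define
\[
\ell(\theta,s)=1+\tfrac12s\xi+\eta v(s)\zeta\in\big[\tfrac38,\tfrac{13}8\big],\qquad f_\pm(\theta)=\tfrac12+\tfrac14\xi\pm\eta\zeta .
\]
Beliefs are $\mu_\pm(s)=\frac12+\frac s8\pm\eta^2v(s)$. Also $\E[s\mid\theta]=\xi/3$ and $\E[v(s)\mid\theta]=2\eta\zeta$. So $f_\pm=\nu_\theta(h_\pm)$ whenever
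\[
h_\pm(\mu_\pm(s))=\tfrac12+\tfrac34s\pm\tfrac12v(s).
\]
Adjacent beliefs differ by at least $5/64$, and adjacent values of $h_\pm$ by at most $9/4$. Thus $h_\pm$ can be taken in $\mathcal H_{30}$, and both structures satisfy Assumption~\ref{a:lip}.

If $\delta>0$, take $2\eta^2=\delta$. Let agents replace $\mu_\pm(s)$ by $\frac12+\frac s8$, both in their own belief and in their predicted distribution. These errors are admissible, and the reports are then the same in the two structures. In one of them the mean squared error is at least $\eta^2=\delta/2$.

Next take $\eta=1/(16\sqrt n)$ and the structure $f_+$, and reveal $\xi$ and the $n$ signals to the principal. The $\chi^2$ divergence between the laws of one signal under $\zeta=1$ and $\zeta=-1$ is at most $64\eta^2/3$. The Kullback--Leibler divergence between the two samples is therefore at most $1/12$. By Pinsker's inequality, any guess of $\zeta$ is wrong with probability at least $\frac14$. Rounding $\hat f$ to the nearer of the two possible values of $f_+$ gives such a guess, so the mean squared error is at least $\eta^2/4=1/(1024n)$. \qed

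\subsection{Proof of Theorem \ref{t:finite}(c)}
We may assume that $n$ exceeds an absolute constant. Let $r=\lceil n^{1/6}\rceil$. Put $Q_j(s)=\alpha_s([j/r,1])$ for $1\le j\le r$, and $Q_{r+1}=0$. Divide the agents as evenly as possible among the pairs $1\le j<j'\le r+1$. Ask each for her belief and for the expected share of beliefs in $[j/r,j'/r)$, which is $Q_j-Q_{j'}$.

For $h\in\mathcal H_B$, define
\[
\alpha^r_s(h)=h(0)+\sum_{j=1}^r\Big(h\big(\tfrac jr\big)-h\big(\tfrac{j-1}r\big)\Big)Q_j(s),\qquad
D_r(h)=\int\big(\mu(s)-\alpha_s^r(h)\big)^2\,dP_\theta .
\]
Then $|\alpha_s^r(h)-\alpha_s(h)|\le B/r$. Expand the square and use $2Q_jQ_{j'}=Q_j^2+Q_{j'}^2-(Q_j-Q_{j'})^2$. This writes $D_r(h)$ as $h(0)^2$ plus a linear combination of the $P_\theta$-means of
\[
\mu,\quad\mu^2,\quad Q_j,\quad\mu Q_j,\quad Q_j^2,\quad(Q_j-Q_{j'})^2 .
\]
Since $|h(0)|\le B$ and the increments of $h$ are at most $B/r$, the coefficients are bounded by numbers that do not depend on $h$ and have sum $\lesssim B^2$.

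Each of these variables lies in $[0,1]$ and is observed for $\gtrsim n/r^2$ agents. Let $\hat D_r$ be obtained by substituting sample means, and let $Z=\sup_{h\in\mathcal H_B}|\hat D_r(h)-D_r(h)|$. Then $\E[Z\mid\theta]\lesssim B^2r/\sqrt n$.

Let $\hat h$ minimize $\hat D_r$ over $\mathcal H_B$, and output $\frac1n\sum_i\hat h(\mu_i)$. We have $D_r(\hat h)\le D_r(h^*)+2Z\le B^2/r^2+2Z$. Since $\alpha_s(g)=\alpha_s(\hat h)-\mu(s)$, it follows that
\[
\int\alpha_s(g)^2\,dP_\theta\lesssim B^2/r^2+Z .
\]
Using $\ell\ge\Lambda^{-1}$ and \eqref{e:approx}, we get $\E[b^\top\Sigma b\mid\theta]\lesssim\Lambda B^2n^{-1/3}$. Apply Lemma~\ref{l:extra} with $\epsilon=\sqrt\Lambda\,n^{-1/6}$. As $W$ depends only on $\theta$, conditioning on $\theta$ gives $\E[(b\cdot m)^2]\lesssim B^2\epsilon\log n$. Now \eqref{e:reduce}, with $\delta=0$, completes the proof. \qed

\end{document}
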